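# Non-Monadic Schemata with Initial Conditions Are Decidable Exactly for Languages with Few Subpowers

Claude

*Autonomous unpublished manuscript*

## Abstract

We study many-valued propositional schemata with several indices, made of a finite initial condition and a cell formula iterated over a growing box. We classify them by the finite set $\Gamma$ of relations allowed in the cell formula. Suppose that $\Gamma$ contains equality and that there are at least two indices. Then it is decidable whether all instances of a schema are satisfiable if and only if $\Gamma$ has *few subpowers*, that is, is preserved by an edge operation. For every other $\Gamma$ the problem is $\Pi^0_1$-complete. Equivalently, we determine the finite constraint languages for which the origin-constrained domino problem is decidable. The positive part extends the known result for group shifts to all algebras with few subpowers, where periodic models need not exist. The negative part shows that no other language can be added.

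## 1. Introduction

Many systems are built by repeating one component a variable number of times. Aravantinos, Caferra, and Peltier (2011a) introduced *propositional schemata* to reason about all sizes of such a system at once, and found a decidable class of schemata whose symbols carry one index. They proposed as future work the search for decidable *non-monadic* classes, with several indices, and the extension to many truth values and infinite constraint problems.

Consider a plane array in which each cell computes the exclusive or of two neighbours:
$$\bigwedge_{i=-n}^{n}\ \bigwedge_{j=-n}^{n}\bigl(p_{i,j+1}\Leftrightarrow p_{i,j}\oplus p_{i+1,j}\bigr).$$
For large $n$ this entails $p_{0,4}\Leftrightarrow p_{0,0}\oplus p_{4,0}$. To check such a property, one adds its negation as an initial condition and asks whether the schema remains satisfiable for every $n$. For this cell, linear algebra answers the question. For cells made of binary clauses, a search for paths answers it. For Horn cells it is undecidable, since they can run a Turing machine from the origin.

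We determine exactly which kinds of cells make the question decidable, over any finite set of truth values. The answer is a known algebraic condition, having few subpowers. It covers linear equations, binary clauses, and many languages in which the two kinds of reasoning cannot be separated into independent subproblems.

The paper is organized in the following way.

- Section 2 defines the schemata and states the classification.
- Section 3 discusses earlier work and the ideas taken from it.
- Section 4 splits the truth values into abelian and non-abelian layers.
- Section 5 gives the decision procedure, which treats the first kind of layer with Gröbner bases and the second with Presburger arithmetic.
- Section 6 proves undecidability for all remaining languages.
- Section 7 lists the questions left open.

## 2. Anchored Schemata

### 2.1 Syntax

Fix a finite set $A$ of truth values, a finite set $\Gamma$ of relations on $A$, and a number $d\ge1$ of indices. Elements of $\mathbb Z^d$ are called *cells*. An indexed symbol $p_a$ consists of a symbol $p$ and a cell $a$.

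**Definition 2.1 (Anchored schemata)**
A *cell formula* $\psi(i)$ over $\Gamma$ is a finite conjunction of atoms $R(p^1_{i+a_1},\dots,p^s_{i+a_s})$, where $R\in\Gamma$ and $a_1,\dots,a_s\in\mathbb Z^d$. An *initial condition* $\chi$ is a Boolean combination of statements $p_a=c$, where $a\in\mathbb Z^d$ and $c\in A$. An *anchored schema* is an expression
$$\chi\ \wedge\ \bigwedge_{i_1=-n}^{n}\cdots\bigwedge_{i_d=-n}^{n}\psi(i_1,\dots,i_d).$$

### 2.2 Semantics

An interpretation gives each indexed symbol a value in $A$. An *instance* is obtained by replacing $n$ with a natural number. A *model of $\psi$* is an interpretation satisfying $\psi(i)$ for all $i\in\mathbb Z^d$. Instances become stronger as $n$ grows, so the nontrivial question is the following.

**Definition 2.2**
$\mathrm{ALL}_d(\Gamma)$ is the problem of deciding whether every instance of a given anchored schema over $\Gamma$ is satisfiable.

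By compactness, the answer is positive iff some model of $\psi$ satisfies $\chi$. The problem belongs to $\Pi^0_1$. For $d=1$ it is always decidable, because models are bi-infinite paths in a finite graph.

### 2.3 Languages with Few Subpowers

An operation on $A$ is a *polymorphism* of $\Gamma$ if, applied coordinatewise, it preserves every relation of $\Gamma$.

**Definition 2.3**
For $k\ge2$, a *$k$-edge operation* is an operation $e$ of arity $k+1$ such that
$$e(y,y,x,x,\dots,x)=e(y,x,y,x,\dots,x)=x,$$
and such that $e(x,\dots,x,y,x,\dots,x)=x$ whenever the single $y$ is in one of the positions $4,\dots,k+1$. We say that $\Gamma$ has *few subpowers* if it has an edge polymorphism.

The name comes from an equivalent counting condition (Berman et al., 2010).

**Theorem 2.4 (Classification)**
1. If $\Gamma$ has few subpowers, then $\mathrm{ALL}_d(\Gamma)$ is decidable for every $d$.
2. If $\Gamma$ contains equality and does not have few subpowers, then $\mathrm{ALL}_d(\Gamma)$ is $\Pi^0_1$-complete for every $d\ge2$.

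### 2.4 Expressiveness

Edge operations generalize both Mal'tsev operations, such as $xy^{-1}z$ in a group, and near-unanimity operations, such as majority. Part 1 therefore covers coset constraints over any finite group, binary clauses, and constraints that are sublattices of powers of a finite lattice. It also covers all languages over products and quotients of algebras sharing an edge term.

For $A=\{0,1\}$, Post's classification of clones makes the criterion explicit: $\Gamma$ must be preserved by $x\oplus y\oplus z$ or by a near-unanimity operation.

Part 1 also lets us compute all finite patterns that occur in models of $\psi$. Hence, given $\psi$ over $\Gamma$ and a cell formula $\psi'$ over arbitrary relations, we can decide whether every model of $\psi$ is a model of $\psi'$.

## 3. Related Work

Later work on **schemata** treats n-indexed families with nested iterations (Aravantinos, Caferra, & Peltier, 2010) and the connection with temporal logic (2011b). These results concern symbols with one index. We restrict the relations in the cell instead of the number of indices.

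Without initial conditions, our problem is **periodic constraint satisfaction**. With unrestricted constraints it is PSPACE-complete in one dimension (Orlin, 1981) and undecidable in two (Berger, 1966). Freedman (1998) contrasted periodic 2-SAT with periodic 3-SAT. Marathe, Hunt, Rosenkrantz, and Stearns (1998) studied Boolean versions, and Chen (2005) found two polynomial-time classes of languages. Initial conditions change the picture. Horn cells are easy without them, since the least model is translation invariant. Our dividing line is accordingly not that of the finite dichotomy of Bulatov (2017) and Zhuk (2020).

In **symbolic dynamics**, Theorem 2.4 says when the language of a shift of finite type can be computed from its defining constraints. For group shifts this follows from the density of periodic points (Kitchens & Schmidt, 1989), and Béaur and Kari (2020) derived further algorithms from that fact. Periodicity cannot prove our theorem. The cell $p_{i,j}\Rightarrow p_{i+1,j}$ with the condition $\neg p_{0,0}\wedge p_{1,0}$ has models, but no periodic one.

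The algorithm for finite instances with **few subpowers** (Idziak et al., 2010) processes constraints one at a time, and so does not decide infinite instances. We use several ideas from this area.

- Lemma 4.5 is a variant of the structure theorem for critical relations of Kearnes and Szendrei (2012). The word *key* is taken from Zhuk (2017).
- Lemma 5.3 is an analogue of the constant-tuple theorem of Barto, Kozik, and Willard (2012). Its proof connects the two projections of a square, as in Larose, Loten, and Tardif (2007).
- Bova, Chen, and Valeriote (2013) used failures of congruence modularity to prove hardness for finite problems, and Section 6 follows that idea.
- The two halves of our classification meet thanks to a theorem of Barto (2018).

To our knowledge, Theorem 2.4 is new.

## 4. Reduction to Layered Systems

In this section and the next, $e$ is a $k$-edge polymorphism of $\Gamma$. By adding a dummy argument we may assume $k\ge3$. *Algebra* means a finite algebra in the variety generated by $(A,e)$.

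### 4.1 Overview

We replace each truth value by its images in all subdirectly irreducible quotients. Each of these adds one minimal piece of information, its *monolith*, to smaller quotients. If the monolith is abelian, this information obeys linear equations. If it is not, we shall see that propagation along trees controls it. The main result of this section is that a minimal inconsistency never involves both kinds, and that an inconsistency of the second kind involves fewer than $k$ values.

### 4.2 Algebraic Background

A variety with an edge term is congruence modular (Berman et al., 2010). We use the following standard facts about such varieties (Gumm, 1983; Freese & McKenzie, 1987). A congruence $\alpha$ is *abelian* if $[\alpha,\alpha]=0$.

**(F1)** The commutator is symmetric, distributes over joins, satisfies $[\alpha,\beta]\le\alpha\wedge\beta$, and is preserved by passing to images in a quotient.

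**(F2)** An abelian congruence permutes with every congruence.

**(F3)** There is a term $\delta$ with $\delta(x,x,y)=y$ and the following property. Let $D$ be subdirectly irreducible with abelian monolith $\mu$, and let $\nu\ge\mu$ be the largest congruence with $[\nu,\mu]=0$. Each $\nu$-class $\omega$ has an associated vector space $M_\omega$, over a prime field depending only on $D$. Each $\mu$-class inside $\omega$ is an affine space over $M_\omega$. If $a\mathrel\mu b\mathrel\nu c$, then $\delta(a,b,c)\mathrel\mu c$ and $\delta(a,b,c)-c=a-b$.

A *coordinate* of an algebra $Z$ is a homomorphism $z\mapsto z_v$ onto a subdirectly irreducible algebra $D_v$. We write $\eta_v$ for its kernel and $\eta_v^*$ for the preimage of the monolith $\mu_v$. Every congruence strictly above $\eta_v$ contains $\eta_v^*$. The coordinate is *abelian* if $\mu_v$ is. In that case, any $\beta\le\eta_v^*$ satisfies $[\beta,\beta]\le\beta\wedge\eta_v$.

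**Lemma 4.1**
Let $v$ be a non-abelian coordinate of $Z$.
1. If $\alpha,\beta\not\le\eta_v$, then $[\alpha,\beta]\not\le\eta_v$, and hence $\alpha\wedge\beta\not\le\eta_v$.
2. If $v'$ is an abelian coordinate and $\beta\le\eta_v^*\wedge\eta_{v'}^*$, then $\beta=(\beta\wedge\eta_v)\vee(\beta\wedge\eta_{v'})$.

*Proof.* (1) The images of $\alpha$ and $\beta$ in $D_v$ contain $\mu_v$, and $[\mu_v,\mu_v]\neq0$.

(2) We may assume $\beta\not\le\eta_v$. By (1), $[\beta,\beta]\vee\eta_v=\eta_v^*\ge\beta$. Modularity gives $\beta=[\beta,\beta]\vee(\beta\wedge\eta_v)$, and $[\beta,\beta]\le\beta\wedge\eta_{v'}$. □

**Lemma 4.2 (Connectivity)**
Let $1,\dots,m$ be non-abelian coordinates of $Z$ with $\eta_i\not\le\eta_j$ for $i\ne j$. Let $\alpha\le\eta_i^*$ for all $i$. Any two elements of an $\alpha$-class are joined by a sequence in that class whose consecutive members differ in at most one of these coordinates.

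*Proof.* Put $\beta_r=\alpha\wedge\bigwedge_{j\ne r}\eta_j$ and $\alpha_r=\alpha\wedge\eta_1\wedge\dots\wedge\eta_r$, with $\alpha_0=\alpha$. We claim that $\alpha_{r-1}=\beta_r\vee\alpha_r$. This is clear if $\alpha\le\eta_r$. Otherwise Lemma 4.1(1) gives $\beta_r\not\le\eta_r$. Then $\beta_r\le\alpha_{r-1}\le\eta_r^*=\beta_r\vee\eta_r$, and the claim follows by modularity. Since $\alpha_m\le\beta_1$, we obtain $\alpha=\beta_1\vee\dots\vee\beta_m$. □

### 4.3 Formal Definition of Layered Systems

Fix a cell formula $\psi$ and, for each of its symbols $p$, a nonempty subalgebra $D_p$ of $(A,e)$. We consider models in which each $p$ takes its values in $D_p$. Initially $D_p=A$.

**Definition 4.3**
A *layer* is a pair $(p,\theta)$ such that $D_p/\theta$, its *domain*, is nontrivial and subdirectly irreducible. Layers are numbered $1,\dots,h$ by nondecreasing size of their domains.

A *variable* $w=(p,\theta,i)$ is a layer together with a cell. Its domain is written $D_w$, and $w$ is abelian if the monolith of $D_w$ is. The variable $(p,\theta',i)$ is *below* $w$ if $\theta'\supsetneq\theta$. The set of variables in the first $j$ layers is $V_j$.

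A set of variables is *closed* if it contains every variable below one of its members. An *assignment* on a closed set gives each variable a value in its domain, compatibly with the quotient maps.

Every congruence of a finite algebra is an intersection of meet-irreducible ones. Hence the values below $w$ determine the value of $w$ modulo its monolith. Moreover, the values of all variables $(p,\theta,i)$ together determine $p_i$.

A *constraint* consists of a finite closed set, its *scope*, and a subalgebra of assignments on it. It is *subdirect* if it is nonempty and every variable of its scope takes all values of its domain. A *system* on $V_j$ is the set of all translates of finitely many constraints whose scopes, after translation, cover $V_j$.

The formula $\psi$ yields a system $J_h$ on $V_h$, generated by one constraint. Its scope consists of all variables located at the origin or at a cell mentioned by $\psi(0)$. Its members are the images of the interpretations that satisfy $\psi(0)$ and respect the $D_p$. Solutions of $J_h$ correspond to the models under consideration. By enumerating the assignments satisfying $\chi$, it thus suffices to decide whether a given finite assignment extends to a solution of $J_h$.

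### 4.4 Keys

A *frame* is a nonempty algebra $Z$ with finitely many *nodes*. Each node has a finite closed scope and a homomorphism from $Z$ to the assignments on that scope. Each pair formed by a node and a variable of its scope is required to give a coordinate of $Z$, *labelled* by that variable. Within each node, coordinates inherit the relation "below" and the notion of a closed set. For example, a subdirect constraint is a frame with one node.

Let $u$ be an assignment. An element of $Z$ *matches* $u$ at a coordinate if its value there is the value that $u$ gives to the label.

**Definition 4.4 (Key)**
Consider a minimal closed set of coordinates, labelled in the domain of $u$, on which no element of $Z$ matches $u$. The set $K$ of its maximal members is a *key* for $u$ in $Z$.

No element matches $u$ on $K$. By minimality, for each $v\in K$ there is a *patch* $b^v\in Z$ that matches $u$ on $K\setminus\{v\}$ and whose value at $v$ is $\mu_v$-related to, but different from, $u_v$.

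**Lemma 4.5**
Either all coordinates of a key are abelian, or all are non-abelian and there are fewer than $k$ of them.

*Proof.* Replace $Z$ by its image in $\prod_{v\in K}D_v$, so that $u\notin Z$.

Suppose that $v\in K$ is non-abelian and $v'\in K$ is abelian. Let $\beta$ be the meet of $\eta_v^*$, $\eta_{v'}^*$ and the kernels of all other coordinates. Then $b^v\mathrel\beta b^{v'}$. The congruence $\beta\wedge\eta_v$ is abelian, since it meets $\eta_{v'}$ trivially. By Lemma 4.1(2) and (F2), some $z\in Z$ satisfies
$$b^v\mathrel{(\beta\wedge\eta_{v'})}z\mathrel{(\beta\wedge\eta_v)}b^{v'}.$$
Then $z=u$, a contradiction.

Now suppose that $K=\{1,\dots,m\}$ is non-abelian and $m\ge k$. Enlarge $Z$ to a maximal subalgebra of the product that avoids $u$. Let $Z'\supseteq Z$ be the subalgebra of tuples $(x_1,x_2,\bar x)$ for which there are $y_1,y_2$ with
$$(y_1,y_2,\bar x),\quad(y_1,x_2,\bar x),\quad(x_1,y_2,\bar x)\ \in Z.$$
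If $u\in Z'$, then $e$ applied to these three tuples followed by $b^3,\dots,b^k$ gives $u\in Z$. So $u\notin Z'$, and $Z'=Z$ by maximality. Therefore the bipartite graph
$$P=\{(x_1,x_2):(x_1,x_2,u_3,\dots,u_m)\in Z\}$$
has complete bipartite components.

The patches $b^1,b^2,b^3$ show that $\eta_1$ and $\eta_2$ are incomparable. Apply Lemma 4.2 to coordinates $1,2$, with $\alpha=\eta_1^*\wedge\eta_2^*\wedge\eta_3\wedge\dots\wedge\eta_m$. The edges $(b^1_1,u_2)$ and $(u_1,b^2_2)$ lie in one component of $P$. Hence $(u_1,u_2)\in P$, again a contradiction. □

We accordingly speak of *abelian* and *non-abelian keys*.

## 5. A Decision Procedure

We construct systems $J_{h-1},\dots,J_0$, where $J_j$ is a system on $V_j$ whose solution set is written $X_j$. Every solution of $J_j$ will restrict to a solution of $J_{j-1}$. Until Section 5.4 we assume that the constraints of these systems are subdirect; the procedure will test this.

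If layer $j$ is non-abelian, $J_{j-1}$ consists of the projections to $V_{j-1}$ of the constraints of $J_j$. The abelian case is treated next.

### 5.1 Eliminating an Abelian Layer

**Lemma 5.1**
Suppose that layer $j$ is abelian. One can compute a system $J_{j-1}$ such that $X_{j-1}$ is exactly the projection of $X_j$. Moreover, whether a finite assignment extends to $X_j$ reduces effectively to finitely many such questions about $X_{j-1}$.

*Proof.* Let $D,\mu,\nu$ belong to layer $j$, as in (F3). We call $\nu$-classes *worlds*.

*Structure of one constraint.* Let $R$ be a constraint of $J_j$, let $W$ be the set of its variables in layer $j$, and let $\alpha$ be the kernel of its projection to $V_{j-1}$. Then $\alpha\le\eta_w^*$ for all $w\in W$, and $\alpha\wedge\bigwedge_{w\in W}\eta_w=0$. In particular $\alpha$ is abelian. Each $\alpha\wedge\eta_w$ equals $\alpha$ or is covered by it. So in the modular lattice $[0,\alpha]$ the bottom is a meet of coatoms, and $\alpha$ is a join of atoms.

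Let $\nu_w$ be the preimage of $\nu$ under the coordinate $w$. If $\beta\le\alpha$ is an atom with $\beta\not\le\eta_w$, then $\beta\wedge\eta_w=0$ and $\beta\vee\eta_w=\eta_w^*$. By (F1), for every congruence $\theta$ of $R$,
$$[\theta,\beta]=0\iff[\theta,\eta_w^*]\le\eta_w\iff\theta\le\nu_w.$$
Thus $\beta$ determines $\nu_w$. Partition $W$ into *blocks* according to the congruence $\nu_w$. Each atom below $\alpha$ then changes values in only one block. By (F2), $\alpha$ is the composition of the congruences $\alpha_C=\alpha\wedge\bigwedge_{w\in W\setminus C}\eta_w$, where $C$ ranges over the blocks.

For a tuple $\bar\omega$ of worlds occurring on $C$, define
$$L_{C,\bar\omega}=\{(s'_w-s_w)_{w\in C}\ :\ s'\mathrel{\alpha_C}s,\ \ s\text{ has worlds }\bar\omega\text{ on }C\}.$$
If $t\in R$ also has worlds $\bar\omega$ on $C$, then $\delta(s',s,t)$ is $\alpha_C$-related to $t$ and differs from it by the same vector. So $L_{C,\bar\omega}$ is a subspace. Furthermore, the $\alpha$-class of any $t$ is obtained by adding, independently on each block, a vector of the corresponding subspace.

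*A periodic linear system.* Let $y$ be an assignment on $V_{j-1}$ that satisfies the projections of the constraints of $J_j$. It determines a $\mu$-class for each variable $w$ of layer $j$; choose an origin in each of these classes. Introduce an unknown $z_{w,\omega}\in M_\omega$ for every such $w$ and every world $\omega$. Call it *active* if the class of $w$ lies in $\omega$.

For each constraint, block $C$ and tuple $\bar\omega$, take linear equations defining $L_{C,\bar\omega}$, in the unknowns $(z_{w,\omega_w})_{w\in C}$. The worlds within a block determine one another, so these unknowns are all active or all inactive. In the first case, choose the right sides to describe the coset prescribed by $y$. In the second case, use zero.

The extensions of $y$ to solutions of $J_j$ are then exactly the active parts of the solutions of this linear system. Its left sides do not depend on $y$. They can be chosen to be the translates of finitely many vectors $\ell_1,\dots,\ell_s$ in a free module of finite rank over $\Lambda=\mathbb F[t_1^{\pm1},\dots,t_d^{\pm1}]$, where $\mathbb F$ is the prime field from (F3).

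Such a system is solvable iff every finite linear dependency among its left sides also holds among its right sides. Gröbner bases allow us to compute generators of the $\Lambda$-module of dependencies among $\ell_1,\dots,\ell_s$, and to test membership in $\sum_i\Lambda\ell_i$ (Adams & Loustaunau, 1994).

Choose a box large enough to contain a translate of each constraint and, for each generator, a translate of all the constraints it uses. Take the assignments on this box that satisfy the constraints of $J_j$ inside it, and project them to $V_{j-1}$. Let $J_{j-1}$ consist of the translates of the resulting constraint. If $y\in X_{j-1}$, all translates of the generators hold among the right sides, so $y$ extends to $X_j$. The converse is clear.

*Prescribed values.* A finite assignment $u$ adds conditions on $y$ and finitely many linear equations, whose left sides do not depend on $y$. These equations have finitely many linear combinations. For each combination whose left side lies in $\sum_i\Lambda\ell_i$, compute one dependency witnessing this. Every dependency of the enlarged system is one of these plus a dependency of the periodic system.

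Choose a box containing the domain of $u$ and all constraints used by these witnesses. Then $y\in X_{j-1}$ extends to a solution agreeing with $u$ iff it does so on that box. This depends on finitely many values of $y$, which gives the reduction. □

### 5.2 Propagation Along Trees

**Definition 5.2**
A *$j$-tree* is a finite tree whose nodes are labelled by constraints of $J_0,\dots,J_j$. Each edge is labelled by a variable common to the scopes at its two ends. A *solution* chooses a member of the constraint at each node, so that adjacent choices agree on the label of their edge.

An assignment $u$ is *$j$-consistent* if every $j$-tree has a solution that matches $u$ at all coordinates labelled in the domain of $u$.

The same constraint may label many nodes. Because constraints are subdirect, any choice at one node extends to a solution of the tree. The solutions therefore form a frame. Every restriction of a member of $X_j$ is $j$-consistent.

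For a variable $w$ and $a\in D_w$, let $u_{w,a}$ be the assignment that $a$ determines on $w$ and the variables below it.

**Lemma 5.3 (Extension)**
Let $w\in V_j$ be non-abelian, and suppose that $u_{w,a}$ is $j$-consistent for every $a\in D_w$. Let $u$ be a $j$-consistent assignment defined on all variables below $w$, but not on $w$. Then $u$ has a $j$-consistent extension to $w$.

*Proof.* Call a solution of a tree *good* if it matches $u$ wherever $u$ is defined. Call a coordinate labelled by $w$ a *$w$-coordinate*. A *rooted* tree has a distinguished $w$-coordinate, and its *value set* consists of the values of good solutions there.

Value sets are nonempty. They are closed under intersection, since two roots can be joined by an edge labelled $w$. So some rooted tree $\tau_0$ has the least value set $B$. All members of $B$ lie in the $\mu_w$-class determined by $u$.

Suppose that for each $a\in B$ some tree $\tau_a$ shows that the extension by $w\mapsto a$ is inconsistent. Consider the tuples of values that good solutions of $\tau_a$ take at its $w$-coordinates. Let $S_a$ consist of those tuples whose entries all lie in $B$. Then $(a,\dots,a)\notin S_a$.

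Every projection of $S_a$ to one position equals $B$. Indeed, attach a copy of $\tau_0$ at each $w$-coordinate of $\tau_a$, and take the given position as root. The resulting value set contains $B$.

Let $\mathbf B$ be the relational structure $(B;(S_a)_{a\in B})$. Let $\rho$ be a retraction of $\mathbf B$ onto an induced substructure $\mathbf C$ of minimum size. Every endomorphism of $\mathbf C$ is surjective, and every relation of $\mathbf C$ projects onto its universe $C$ in each position. We have $|C|\ge2$, since $C=\{a\}$ would imply $(a,\dots,a)\in S_a$.

Form the following system of constraints. It has an unknown $x_c\in D_w$ for every $c\in C^2$, at which a copy of $\tau_0$ is rooted. For every $a\in B$ and all tuples $s,s'\in S_a$ over $C$, it has a fresh copy of $\tau_a$ whose $i$-th $w$-coordinate is identified with $x_{(s_i,s'_i)}$. Let $Z$ be its algebra of solutions, without any reference to $u$. The good members of $Z$ give exactly the homomorphisms $\mathbf C^2\to\mathbf B$. These include the two projections $\pi_1,\pi_2$.

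By hypothesis, for each $a\in D_w$ the algebra $Z$ has a member with all $x_c=a$. So each $x_c$ is a coordinate of $Z$. If $x_{c'}$ were a function of $x_c$, that function would be the identity. For $c\ne c'$ this contradicts the presence of $\pi_1$ and $\pi_2$.

Apply Lemma 4.2 to the coordinates $x_c$, with $\alpha$ the common kernel of all coordinates labelled in the domain of $u$. We obtain a sequence of homomorphisms from $\pi_1$ to $\pi_2$ that changes at most one value at a time. Compose them with $\rho$ and take the first result different from $\pi_1$. This is a homomorphism $f:\mathbf C^2\to\mathbf C$ that differs from $\pi_1$ at exactly one point $(a,b)$, where $f(a,b)=a'\ne a$.

Let $s$ belong to a relation of $\mathbf C$, with $s_i=a$. Choose $s'$ in the same relation with $s'_i=b$. Then $f(s,s')$ belongs to the relation, and is obtained from $s$ by replacing at least one occurrence of $a$ with $a'$. By repeating this we can replace all occurrences. So the map that sends $a$ to $a'$ and fixes everything else is a non-surjective endomorphism of $\mathbf C$, a contradiction. □

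The next lemma shows that a non-abelian layer creates no new abelian inconsistencies.

**Lemma 5.4**
Suppose that layer $j$ is non-abelian. Let $u$ be an assignment on a closed subset of $V_j$ whose restriction to $V_{j-1}$ extends to some $y\in X_{j-1}$. Then $u$ has no abelian key in any $j$-tree.

*Proof.* Suppose that $K$ is such a key in a tree $\tau$. Its labels lie in $V_{j-1}$. Fix $v\in K$. A *fork* is a pair of solutions that agree on $K\setminus\{v\}$ and have distinct $\mu_v$-related values at $v$.

The tree has no fork. Otherwise, in the image of its solutions on $K$, the congruence
$$\gamma=\eta_v^*\wedge\bigwedge_{v'\in K\setminus\{v\}}\eta_{v'}$$
would be nonzero and abelian. By (F2) we would have $\eta_v^*=\gamma\circ\eta_v$. The patch $b^v$ would then be $\gamma$-related to an element matching $u$ on $K$, which is impossible.

Let $D$ and $\mu$ be the domain and monolith of layer $j$. *Relax* an edge labelled in layer $j$ by requiring only that its two ends agree modulo $\mu$. We claim that relaxing one edge creates no fork, whether or not other edges have already been relaxed.

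Deleting the edge, labelled $w$, leaves two trees with solution algebras $R_1$ and $R_2$, where $v$ belongs to the first. Both map onto $D$. Let $\gamma_1$ be the congruence of $R_1$ requiring $\mu_v$-related values at $v$ and equal values at its other coordinates in $K$. Let $\gamma_2$ be the congruence of $R_2$ requiring equal values at its coordinates in $K$. Let $\theta$ be the congruence of $D$ generated by the image of $\gamma_2$. For a congruence $\sigma$ of $D$, write $\hat\sigma$ for its preimage in $R_1$.

Before relaxation, the solution algebra is the fibre product of $R_1$ and $R_2$ over $D$. Let $\kappa_1,\kappa_2$ be the kernels of its projections, and pull $\gamma_1,\gamma_2$ back to it. Then $\kappa_2\le\gamma_2$, $\kappa_1\le\gamma_1\wedge\eta_v$, and $\kappa_1\vee\kappa_2=\eta_w$. A fork exists iff $\gamma_1\wedge\gamma_2\not\le\eta_v$. By modularity,
$$\kappa_1\vee(\gamma_1\wedge\gamma_2)=\gamma_1\wedge(\kappa_1\vee\gamma_2)=\gamma_1\wedge(\eta_w\vee\gamma_2).$$
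So a fork exists iff $\gamma_1\wedge\hat\theta\not\le\eta_v$ in $R_1$. The same calculation over $D/\mu$ shows that, after relaxation, a fork exists iff $\gamma_1\wedge\widehat{\theta\vee\mu}\not\le\eta_v$.

If $\theta\ne0$, the two conditions coincide. If $\theta=0$, apply Lemma 4.1(2) to $\beta=\gamma_1\wedge\eta_w^*$. It shows that $\beta\not\le\eta_v$ implies $\gamma_1\wedge\eta_w\not\le\eta_v$. This proves the claim.

Now relax all edges labelled in layer $j$. At each node choose a tuple agreeing with $y$, which is possible by the definition of $J_{j-1}$. These tuples solve the relaxed tree and match $u$ on $K$. Together with $b^v$ they form a fork, a contradiction. □

**Lemma 5.5**
Suppose that layer $j$ is non-abelian. Given a finite assignment $u$ whose restriction to $V_{j-1}$ extends to $X_{j-1}$, one can decide whether $u$ is $j$-consistent.

*Proof.* By Lemmas 4.5 and 5.4, $u$ is inconsistent iff some tree has fewer than $k$ *marked* coordinates on which no solution matches $u$. By subdirectness we may delete leaves that carry no mark. What remains has at most $2k$ special nodes, namely those that are marked or branching, joined by paths. There are finitely many shapes of this kind.

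A path affects the rest of the tree only through the binary relation it induces between its end variables. Up to translation, a path is a word over a finite alphabet: a letter specifies a generating constraint, an entry variable and an exit variable. Given the layers of the two ends and the induced relation, the corresponding words form a regular language. The displacement between the ends is the sum of the displacements of the letters. By Parikh's theorem (1966), the set of possible displacements is effectively semilinear.

Enumerate the shapes, the generating constraints at the special nodes, the marks with their labels, and the relations induced by the paths. These data determine whether a solution matching $u$ at the marks exists. Whether the special nodes can be placed so as to realize the data is a sentence of Presburger arithmetic, hence decidable. □

### 5.3 Lifting Through a Non-Abelian Layer

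We shall establish three properties by induction on $j$.

- **(S$_j$)** Each variable of $V_j$ takes every value of its domain in some member of $X_j$.
- **(T$_j$)** An assignment that has a non-abelian key in a finite projection of $X_j$ is not $j$-consistent.
- **(D$_j$)** We can decide whether a finite assignment extends to $X_j$.

By (S$_j$), the projections of $X_j$ to finite closed sets are frames, so (T$_j$) makes sense.

**Proposition 5.6**
Suppose that layer $j$ is non-abelian and that (S$_{j-1}$) and (T$_{j-1}$) hold. Suppose also that $u_{w,a}$ is $j$-consistent for all non-abelian $w\in V_j$ and all $a\in D_w$. Then a finite assignment $u$ extends to $X_j$ iff

1. $u$ is $j$-consistent, and
2. its restriction to $V_{j-1}$ extends to $X_{j-1}$.

*Proof.* Both conditions are necessary. For sufficiency, enumerate the remaining variables of $V_j$ so that each comes after those below it. We add them one at a time, preserving both conditions. Let $w$ be the next variable. It is maximal in the enlarged domain.

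If $w$ is non-abelian, Lemma 5.3 gives a $j$-consistent extension. Suppose that it violates condition 2. Then it has a key in a projection of $X_{j-1}$. This key contains $w$, since $u$ satisfied condition 2. By Lemma 4.5 the key is non-abelian, contradicting (T$_{j-1}$).

If $w$ is abelian, then $w\in V_{j-1}$, and we can choose its value so as to preserve condition 2. Suppose that condition 1 fails. Then the extension has a key in some $j$-tree. This key contains a coordinate labelled $w$, since $u$ was $j$-consistent. By Lemma 4.5 it is abelian, contradicting Lemma 5.4.

In the limit we have an assignment on $V_j$. Consistency for trees with one node shows that it solves $J_j$. □

**Lemma 5.7**
Assume (S$_{j-1}$), (T$_{j-1}$) and (S$_j$). If layer $j$ is non-abelian, assume also the remaining hypothesis of Proposition 5.6. Then (T$_j$) holds.

*Proof.* Let $u$ have a non-abelian key. Restrict $u$ to the minimal closed set $F$ defining that key, and suppose that it is $j$-consistent.

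If layer $j$ is abelian, then $F\subseteq V_{j-1}$, since a variable of layer $j$ would belong to the key. By Lemma 5.1, $u$ does not extend to $X_{j-1}$. If layer $j$ is non-abelian, Proposition 5.6 shows that the restriction of $u$ to $V_{j-1}$ does not extend to $X_{j-1}$, and hence does not extend to $X_j$. Minimality again gives $F\subseteq V_{j-1}$.

In both cases $u$ does not extend to $X_{j-1}$, whereas its restrictions to proper closed subsets of $F$ do. So $u$ has the same key in $X_{j-1}$. This contradicts (T$_{j-1}$), because every $(j-1)$-tree is a $j$-tree. □

### 5.4 The Procedure and Its Termination

*Proof of Theorem 2.4(1).* Call a value of a variable *unused* if no solution of $J_h$ takes it. The following procedure either answers the question or finds an unused value.

**Downward pass.** For $j=h,\dots,0$, inspect the generating constraints of $J_j$. If one is empty, answer no. If one is not subdirect, report a missing value as unused. Otherwise, if $j>0$, construct $J_{j-1}$.

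**Upward pass.** The set $X_0$ consists of the empty assignment, so (S$_0$), (T$_0$) and (D$_0$) hold. For $j=1,\dots,h$, proceed as follows.

1. If layer $j$ is abelian, Lemma 5.1 gives (D$_j$).
2. Otherwise, consider each $u_{w,a}$ with $w\in V_j$ non-abelian. By translation invariance, one variable per layer suffices. Test condition 2 of Proposition 5.6 using (D$_{j-1}$), and then condition 1 using Lemma 5.5. If a test fails, report $a$ as unused. If all tests succeed, Proposition 5.6 and Lemma 5.5 give (D$_j$).
3. Use (D$_j$) to test (S$_j$), again with one variable per layer. If it fails, report an unused value. Otherwise Lemma 5.7 gives (T$_j$).

If both passes finish, (D$_h$) answers the question.

Suppose instead that an unused value is found in a layer of the symbol $p$. The set of values that $p_i$ takes in models is independent of $i$, is closed under $e$, and is now known to be a proper subset of $D_p$. We run the procedure again for each proper nonempty subalgebra of $D_p$, and take the disjunction of the answers. Assignments giving $p$ a value outside the new domain are rejected. The recursion terminates because $\sum_p|D_p|$ decreases. □

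## 6. Undecidability Results

Let $\Gamma$ contain equality and have no edge polymorphism. We build a link that transmits information only when a control symbol has a particular value. One initial condition can switch this link on along a whole line, which is enough to simulate a register machine.

### 6.1 A Controlled Link

Let $\mathbf A$ be the algebra of all idempotent polymorphisms of $\Gamma$. Its invariant relations are exactly those definable from $\Gamma$ and constants by conjunction and existential quantification (Geiger, 1968).

Anchored schemata can express all these definitions. Quantified variables become fresh symbols. A constant $c$ becomes a symbol that equals its translates in every direction and has the initial value $c$ at the origin. A tuple of symbols can also represent an element of a power of $A$.

Barto (2018) proved that if the polymorphism algebra of a finite set of relations on a finite domain generates a congruence modular variety, then it has an edge term. Applied to $\Gamma$ with the singleton relations added, this shows that the variety of $\mathbf A$ is not congruence modular.

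Modularity of a variety is equivalent to the shifting property in its free algebra $E$ on four generators (Day, 1969; Gumm, 1983). Here $E$ is a subalgebra of a finite power of $\mathbf A$. Failure of the property gives congruences $\alpha,\beta,\gamma$ of $E$ and elements $a,b,a',b'$ such that
$$\alpha\wedge\beta\le\gamma,\qquad a\mathrel\alpha b,\quad a'\mathrel\alpha b',\quad a\mathrel\beta a',\quad b\mathrel\beta b',\quad a'\mathrel\gamma b',\qquad (a,b)\notin\gamma.$$
Define an invariant relation on $E$ by
$$G(t,x,x')\iff\exists z,z'\ \bigl(z\mathrel\alpha t\ \wedge\ z'\mathrel\alpha t\ \wedge\ z\mathrel\beta x\ \wedge\ z'\mathrel\beta x'\ \wedge\ z\mathrel\gamma z'\bigr).$$

**Lemma 6.1**
The relation $G(a,\cdot,\cdot)$ is symmetric and transitive. It contains $(a,a)$ and $(b,b)$, but not $(a,b)$. The relation $G(a',\cdot,\cdot)$ contains $\{a,b\}^2$.

*Proof.* Symmetry is clear. Two elements that are $\alpha$-related to $a$ and $\beta$-related to the same $x$ are $\gamma$-related, because $\alpha\wedge\beta\le\gamma$. This gives transitivity. It also shows that witnesses for $G(a,a,b)$ would satisfy $a\mathrel\gamma z\mathrel\gamma z'\mathrel\gamma b$, which is false. The pairs $(a,a)$ and $(b,b)$ are their own witnesses. For $t=a'$, use the witness $a'$ for $a$ and the witness $b'$ for $b$. □

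### 6.2 Formal Definition of the Encoding

We use machines with configurations $(s,x)$, where $s$ is a state and $x\in\mathbb Z$. An instruction $\iota=(s,m,r,s',m',r')$, with $m,m'\ge1$, sends $(s,my+r)$ to $(s',m'y+r')$ for every $y\in\mathbb Z$. At most one instruction applies to each configuration, and none applies in the final state $s_f$.

It is $\Sigma^0_1$-hard to decide whether $(s_0,1)$ reaches $(s_f,1)$. To see this, take a two-counter machine that empties its counters before halting, and store the counters as $2^{c_1}3^{c_2}$ (Minsky, 1967).

Define an undirected graph with vertices $(\sigma,x,y)$, where $(x,y)\in\mathbb Z^2$ and $\sigma$ is a state or one of two names $\iota,\bar\iota$ for each instruction. For every instruction and all integers $x,y$, it has the following edges:

1. $(s,x,0)$ to $(\iota,x,0)$;
2. $(\iota,x,y)$ to $(\iota,x-m,y+1)$;
3. $(\iota,r,y)$ to $(\bar\iota,r',y)$;
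4. $(\bar\iota,x,y)$ to $(\bar\iota,x+m',y-1)$;
5. $(\bar\iota,x,0)$ to $(s',x,0)$.

Edges of types 2 and 4 form disjoint lines. Each line meets exactly one edge of type 1 or 5, and at most one edge of type 3. Consequently these edges connect $(s,my+r,0)$ to $(s',m'y+r',0)$ for each $y$, and otherwise only add dead ends.

Two vertices representing configurations are therefore connected iff the configurations are connected in the undirected transition graph. In a deterministic machine, the component of a terminal configuration consists of the configurations that reach it. So $(s_0,1,0)$ and $(s_f,1,0)$ are connected iff the machine reaches $(s_f,1)$.

*Proof of Theorem 2.4(2).* Take an $E$-valued symbol $p^\sigma$ for each $\sigma$, and two control symbols $\mathit{row}$ and $\mathit{col}$. The cell formula contains
$$\mathit{row}_{i,j}=\mathit{row}_{i+1,j},\qquad \mathit{col}_{i,j}=\mathit{col}_{i,j+1},$$
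and, for every instruction,
$$\begin{gathered}
G(\mathit{row}_{i,j},\,p^s_{i,j},\,p^\iota_{i,j}),\qquad G(a,\,p^\iota_{i,j},\,p^\iota_{i-m,j+1}),\qquad G(\mathit{col}_{i,j},\,p^\iota_{i+r,j},\,p^{\bar\iota}_{i+r',j}),\\
G(a,\,p^{\bar\iota}_{i,j},\,p^{\bar\iota}_{i+m',j-1}),\qquad G(\mathit{row}_{i,j},\,p^{\bar\iota}_{i,j},\,p^{s'}_{i,j}).
\end{gathered}$$
The initial condition states that $\mathit{row}_{0,0}=\mathit{col}_{0,0}=a$, $\ p^{s_0}_{1,0}=a$ and $p^{s_f}_{1,0}=b$.

In any model satisfying it, $\mathit{row}$ equals $a$ on the line $j=0$ and $\mathit{col}$ equals $a$ on the line $i=0$. So $G(a,\cdot,\cdot)$ holds along every edge of the graph. By Lemma 6.1, the two distinguished vertices are not connected.

Conversely, suppose that they are not connected. Give the value $a$ to the component of $(s_0,1,0)$ and $b$ to all other vertices. Give each control symbol the value $a$ on its distinguished line and $a'$ elsewhere. By Lemma 6.1 this is a model.

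Thus all instances are satisfiable iff the machine does not reach $(s_f,1)$. For $d>2$, add indices with offset zero and repeat the model in the additional directions. □

**Remark 6.2**
Part 1 of Theorem 2.4 needs the initial condition to be finite. Over $\mathbb Z_2$, the equation $x+x'=t$ is a controlled link as soon as a fresh symbol $t$ can be required to vanish on a whole line while remaining free elsewhere. With such boundary conditions, the encoding above works for linear equations.

## 7. Conclusion

We have classified anchored non-monadic schemata by their constraint language, for all finite sets of truth values and all numbers of indices. In the presence of equality and at least two indices, satisfiability of all instances is decidable precisely when the language has few subpowers. The positive part rests on separating minimal inconsistencies into two kinds: those reducible to linear algebra over Laurent polynomials, and those witnessed by trees with boundedly many leaves. Every other language provides a controlled link, and with it undecidability.

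Three questions remain open. The first is the complexity of the procedure for a fixed language and dimension, which we have not analysed. The second is whether the same classification holds when iterations range from $1$ to $n$. In that setting binary implications already express reachability in Petri nets, so the use of Parikh's theorem would have to be replaced. The third is whether equivalence is decidable for two schemata with few subpowers when both have hidden symbols, as happens when two circuits with internal signals are compared.
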